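# Beyond the quadratic law: the phase Lyapunov exponent of the generalized special flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lyapunov exponent $\lambda$ of the phase in the generalized special flow, a model of a chaotic oscillator driven with small strength $\varepsilon$. No Markov partition is assumed. Up to a controlled remainder, $\lambda/\varepsilon^2$ is a sum of order $\log(1/\varepsilon)$ terms along the orbit of the turning point of the amplitude map. The sum converges when a complex constant $J$ vanishes, which proves and extends the quadratic law of Politi, Ginelli, Yanchuk and Maistrenko. Typically, however, that law fails. The ratio $\lambda/(\varepsilon^2\sqrt{\log(1/\varepsilon)})$ obeys a central limit theorem and a law of the iterated logarithm, and $\lambda$ changes sign infinitely often as $\varepsilon\to0$. The largest possible order is $\varepsilon^2\log(1/\varepsilon)$, and it is attained.

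## I. Introduction

An autonomous chaotic oscillator has a zero Lyapunov exponent (LE), which belongs to its phase. The fate of this exponent under a weak periodic force is a basic question in phase synchronization. Politi, Ginelli, Yanchuk and Maistrenko [1] studied it in the generalized special flow (GSF), in which a tent map drives a phase and the force acts on both variables. By a formal expansion they found that $\lambda$ is of order $\varepsilon^2$ and can have either sign.

Their calculation uses the full tent map and an amplitude forcing that vanishes at the turning point and at the endpoints, so that a finite Markov partition survives. They expected the quadratic law to be general, provided the invariant measure can be expanded in $\varepsilon$. They left two problems open: removing the Markov partition, and understanding the sign.

Rigorous work on smooth systems supports that expectation. Second-order expansions of a central exponent were obtained by Shub and Wilkinson [2] and Ruelle [3] near toral automorphisms, and by Dolgopyat [4] near time-one maps of geodesic flows. A positive central exponent caused by the feedback of a slow variable was exhibited in Ref. [5].

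A turning point, on the other hand, spoils the response of one-dimensional maps to a static change of parameter. Baladi [6] and Baladi and Smania [7] traced this to the moving jumps of the invariant density. De Lima and Smania [8] proved a central limit theorem for that response. Contreras and Pérez [9] recently proved a law of the iterated logarithm. Both rely on Schnellmann's invariance principle in parameter space [10]. Rotated sums along the critical orbit appear in the study of the susceptibility function [11].

We borrow the mechanism of moving jumps from these works, but their theorems do not cover the GSF. The forced map is two-dimensional and nearly neutral in one direction, and no spectral gap is available for it. The quantity of interest is a second-order effect that involves tangent directions. Moreover, the relevant sums are twisted by a phase that depends on the orbit itself.

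We show that the quadratic law is exceptional, and we find the law that replaces it. For typical parameters the sign of $\lambda$ has no weak-coupling limit: chaos with one and with two positive exponents alternates infinitely often.

Section II introduces the model and states the results. Section III develops a way of taking ensemble averages without knowing the invariant measure of the forced map. Section IV contains the perturbative calculation, and Sec. V determines the growth of its coefficient. Conclusions follow in Sec. VI, and two technical lemmas are proved in the appendices.

## II. The generalized special flow over a tent map of arbitrary slope

We consider the map
$$
r^+=f(r)+\varepsilon X(r,\psi),\qquad \psi^+=\psi+K+\Delta r+\varepsilon Y(r,\psi), \tag{1}
$$
where $\psi$ is an angle, $\Delta\ne0$, and
$$
f(r)=1-s|r|,\qquad X=\mathrm{Re}[x(r)e^{i\psi}],\qquad Y=\mathrm{Re}[y(r)e^{i\psi}].
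$$
The complex functions $x,y$ are continuous, and $C^2$ on each closed half-line $r\le0$, $r\ge0$. We take $\sqrt2<s<2$, and also allow $s=2$ if $x(0)=x(\pm1)=0$. For small $\varepsilon$, the interval $I=[-a,a]$ with $a=s/(2s-2)$ traps $r$. The model solved in Ref. [1] is $s=2$, $x=2c(r^2-|r|)e^{i\alpha}$, $y=b$.

For an orbit avoiding $r=0$, the finite-time second LE is $n^{-1}$ times the logarithm of the smaller singular value of the $n$-step Jacobian. Let $\underline\lambda$ be the Lebesgue-essential infimum of its lower limit over initial conditions. Let $\overline\lambda$ be the essential supremum of its upper limit. **Every statement about $\lambda$ below holds for both $\underline\lambda$ and $\overline\lambda$.**

The results involve only the unforced system. The map $f$ has a unique invariant density $\rho$. A tangent vector $(1,u)$ evolves according to
$$
T(r,\psi,u)=(f(r),\ \psi+K+\Delta r,\ u^+),\qquad u^+=\frac{u+\Delta}{f'(r)},\qquad |u|\le U:=3|\Delta|. \tag{2}
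$$
We write $\langle\cdot\rangle$ for the following $T$-invariant average. The point $r=r_0$ belongs to the two-sided stationary process $(r_t)$ of $(f,\rho)$, the slope is $u=\Delta\sum_{j\ge1}1/(f^j)'(r_{-j})$, and $\psi$ is uniform and independent of both.

Put $\dot X=X_r+uX_\psi$ and $\dot Y=Y_r+uY_\psi$, and define
$$
\zeta(r,u)=y(r)-x(r)u^+,\qquad \varphi=Y_\psi-X_\psi u^+=\mathrm{Re}[i\zeta e^{i\psi}],\qquad \varphi_n=\varphi\circ T^n,
$$
$$
v=\sum_{n\ge0}\partial_u\varphi_n=-\sum_{n\ge0}\frac{X_\psi\circ T^n}{(f^{n+1})'} .
$$
Here $v$ is the first-order slope of the second Lyapunov vector, called $v_1$ in Ref. [1]. It satisfies $v\circ T=f'v+X_\psi$. We shall see that the series
$$
\sigma^2=\langle\varphi^2\rangle+2\sum_{n\ge1}\langle\varphi\varphi_n\rangle,\qquad
\Lambda=-\frac{\sigma^2}2+\big\langle v(\dot Y-u^+\dot X)\big\rangle-\sum_{n\ge1}\Big\langle\frac{\dot X}{f'}\varphi_n\Big\rangle \tag{3}
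$$
converge exponentially.

The orbit of the turning point is $c_0=\theta_0=0$ and $(c_k,\theta_k,u_k)=T^{k-1}(1,K,0)$ for $k\ge1$. When it does not return to $r=0$, we set
$$
D_k=(f^k)'(1),\qquad J_k=\sum_{j<k}\frac{x(c_j)e^{i\theta_j}}{D_j},\qquad J=\lim_kJ_k,\qquad \zeta_k=\zeta(c_k,u_k)e^{i\theta_k},
$$
$$
Q_N=\Lambda-\frac{\rho(0)}{s}\sum_{k=1}^N\mathrm{Im}\big(\bar J_k\zeta_k\big). \tag{4}
$$
The constant $J$ is a twisted version of the transversality constant of Ref. [7]. Finally, let
$$
N=\Big\lfloor\frac{\log(1/\varepsilon)}{\log s}\Big\rfloor,\qquad d_N=\min_{1\le k\le N}|c_k| .
$$
We say that the turning point is *slowly recurrent* if $\inf_{k\ge1}k^2|c_k|>0$.

**Theorem 1.** *As $\varepsilon\downarrow0$, with all other parameters fixed:*

*(a) $\lambda=O(\varepsilon^2\log(1/\varepsilon))$.*

*(b) If the turning point is slowly recurrent, then*
$$
\lambda=\varepsilon^2\big[Q_N+O(\log(2/d_N))\big]. \tag{5}
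$$
*The remainder in the bracket is $O(\log\log(1/\varepsilon))$, and it is $O(1)$ if $\inf_{k\ge1}|c_k|>0$.*

*(c) If in addition $J=0$, then $Q_N$ has a limit $Q_\infty$, and $\lambda=Q_\infty\varepsilon^2+O(\varepsilon^{11/5})$.*

In the model of Ref. [1] all the $J_k$ vanish. Part (c) therefore proves its quadratic law, with the coefficient expressed as the series $\Lambda$. The typical situation is different.

**Theorem 2.** *Fix $\Delta\neq0$, $x$ and $y$, with $x(0)\ne0$, and put*
$$
\Sigma=\frac{\rho(0)\,|J|\,\sigma}{s\sqrt{\log s}} .
$$
*For almost every $K$ the following hold.*

*(a) For almost every $s\in(\sqrt2,2)$, the turning point is slowly recurrent and $\Sigma>0$.*

*(b) If $s$ is uniformly distributed in $(\sqrt2,2)$, then $\lambda/\big(\Sigma\,\varepsilon^2\sqrt{\log(1/\varepsilon)}\big)$ converges in law to a standard Gaussian.*

*(c) For almost every $s$, and for both signs,*
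$$
\limsup_{\varepsilon\downarrow0}\ \frac{\pm\lambda}{\varepsilon^2\sqrt{2\log(1/\varepsilon)\,\log\log\log(1/\varepsilon)}}=\Sigma . \tag{6}
$$

Section V A shows that the bound in Theorem 1(a) is attained.

## III. A general approach to the ensemble average

### A. The local expansion rate

The Jacobian of (1) sends $(1,u)$ to $A\,(1,u^+_\varepsilon)$, where
$$
A=f'+\varepsilon\dot X,\qquad u_\varepsilon^+=(u+\Delta+\varepsilon\dot Y)/A .
$$
Together with (1), this defines a map $T_\varepsilon$ that preserves $|u|\le U$, with $T_0=T$.

In the moving basis $(1,u),(0,1)$ the Jacobian is triangular. Its diagonal entries are $A$ and $B=1+\varepsilon Y_\psi-\varepsilon X_\psi u_\varepsilon^+$. Since $|A|\ge s_\varepsilon:=s-C\varepsilon$ dominates $B$, the norm of a product of Jacobians is comparable to the product of the $|A|$. The smaller singular value is then comparable to the product of the $B$. Up to $O(1/n)$, the finite-time LE is therefore the time average of
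$$
\ell=\log B=\varepsilon\varphi-\varepsilon^2\big(\tfrac12\varphi^2+X_\psi w\big)+O(\varepsilon^3),\qquad w=\frac{\dot Y-u^+\dot X}{f'} . \tag{7}
$$

### B. Curves in place of an invariant measure

We use the method of standard pairs [4,5]. A *curve* is a graph $\psi=G(r)$ over a subinterval of $I$, with a positive density $h(r)$, such that
$$
|G'|\le U,\qquad |G''|\le C_0\varepsilon,\qquad |(\log h)'|\le C_0\varepsilon .
$$
It carries the measure $h\,dr$ on the points $(r,G,G')$. Its *height* is $\sup h$.

The image of a curve on one side of $r=0$ has density $h/|A|$. Its second derivative is $(BG''+O(\varepsilon))/A^2$, and the logarithmic derivative of its density is $((\log h)'+O(\varepsilon))/A$. For $C_0$ large and $\varepsilon$ small, it is again a curve.

Start from a curve of unit mass and height $Z_0$. At each step, cut the curves that cross $r=0$ and apply $T_\varepsilon$. Let $\nu_t$ be the measure after $t$ steps, and $Z_t$ the sum of the heights of its curves.

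A curve over an interval shorter than $1/10$ is cut at most once in two steps, because after a cut its pieces lie near $r=1$. A longer curve has at most four descendants in two steps, and its height is at most $C$ times its mass. Hence $Z_{t+2}\le(2/s_\varepsilon^2)Z_t+C$. As $s^2>2$, there is $\kappa<1$ with
$$
Z_t\le C(1+\kappa^tZ_0). \tag{8}
$$

Put $\bar\nu=n^{-1}\sum_{t<n}\nu_t$. We write $\doteq$ for equality up to a *transient* term, meaning one bounded by $C_\varepsilon Z_0/n$. Constants in $O(\cdot)$ do not depend on $\varepsilon$, $n$ or the initial curve.

**Lemma 1.** *If $|\bar\nu(\ell)-\lambda_*|\le E+C_\varepsilon Z_0/n$ for all initial curves and all $n$, then $|\lambda-\lambda_*|\le E$.*

*Proof.* Start from a horizontal segment over $I$ with uniform density. Let $\mathcal F_j$ be its partition into the preimages of the curves of $\nu_{j^4}$, and let $S_j$ be the sum of $\ell$ over the times $j^4\le t<(j+1)^4$.

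By (8), the curves of $\nu_{j^4}$ shorter than $j^{-2}$ have total mass $O(j^{-2})$. By Borel–Cantelli, almost every point eventually lies on longer curves, whose normalized height is $O(j^2)$. The hypothesis then gives
$$
\big|\mathbb E[S_j|\mathcal F_j]-m_j\lambda_*\big|\le m_jE+C_\varepsilon j^2,\qquad m_j=(j+1)^4-j^4 .
$$
Backward contraction along curves gives $S_j=\mathbb E[S_j|\mathcal F_{j+1}]+O(1)$. The martingale differences $\mathbb E[S_j|\mathcal F_{j+1}]-\mathbb E[S_j|\mathcal F_j]$ are $O(j^3)$. By the $L^2$ strong law, their partial sums are almost surely $o(j^4)$. Summing over $j$ and applying Fubini's theorem to the initial phase proves the lemma. ∎

### C. Mixing and the effect of one forced step

Our test functions are $\phi=\sum_{|k|\le2}\phi_k(r,u)e^{ik\psi}$, with $\phi_k$ merely Borel in $r$. Their norm is
$$
\|\phi\|=\max_k\sup\big(|\phi_k|+|\partial_u\phi_k|+|\partial_u^2\phi_k|\big).
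$$
Note that $\|\phi\circ T\|\le\|\phi\|$. We increase $\kappa<1$ when necessary, and assume $\kappa\ge1/s$.

**Lemma 2.** *Let $h$ have bounded variation, let $G$ have a bounded Lipschitz constant, and let $|u(r)|\le U$ be measurable. Then*
$$
\Big|\int\phi\big(T^n(r,G(r),u(r))\big)h\,dr-\langle\phi\rangle\int h\,dr\Big|\le C\kappa^n\|\phi\|\,\|h\|_{BV}.
$$

The proof is in Appendix A. It implies
$$
|\langle\chi\varphi_n\rangle|\le C\kappa^n\qquad\text{for }\chi=\varphi,\ \partial_\psi\varphi,\ \dot X/f' . \tag{9}
$$
To see this, take $\varepsilon=0$ and apply the lemma on each curve of $\nu_t$, with density $\chi h$. Since $\langle\varphi\rangle=0$, this gives $|\nu_t(\chi\varphi_n)|\le C\kappa^nZ_t$. Now let $t\to\infty$, using the lemma again.

**Lemma 3.** *For a curve over an interval $[r_-,r_+]$ on one side of $0$,*
$$
\int(\phi\circ T_\varepsilon-\phi\circ T)\,h\,dr=\varepsilon\int(\mathcal D\phi)\,h\,dr+e(r_+)-e(r_-)+O(\varepsilon^2\|\phi\|\sup h),
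$$
*where*
$$
\mathcal D\phi=-\frac{\dot X}{f'}\,\phi\circ T+(Y-Xu^+)\,\phi_\psi\circ T+w\,\phi_u\circ T,
$$
$$
e(r)=\frac{h(r)}{f'}\int_{f(r)}^{f(r)+\varepsilon X}\phi\big(\xi,\ G(r)+K+\Delta r,\ u^+\big)\,d\xi .
$$

The proof is in Appendix B. No derivative of $\phi$ with respect to $r$ appears.

## IV. A perturbative calculation of the second Lyapunov exponent

Choose an integer $L\ge N$ with $L=O(\log(1/\varepsilon))$ and $\kappa^L\le\varepsilon^3$. For a test function $\phi$, put $H=\sum_{j<L}\phi\circ T^j$. Then $\|H\|\le L\|\phi\|$ and $\phi=\phi\circ T^L+H-H\circ T$. Since $\bar\nu(H)\doteq\bar\nu(H\circ T_\varepsilon)$, Lemma 2 and (8) give
$$
\bar\nu(\phi)\doteq\langle\phi\rangle+\bar\nu(H\circ T_\varepsilon-H\circ T)+O(\varepsilon^3\|\phi\|). \tag{10}
$$
Bounding every term in Lemma 3 by its absolute value, we obtain
$$
\bar\nu(\phi)\doteq\langle\phi\rangle+O(\varepsilon L\|\phi\|). \tag{11}
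$$
As $\langle\varphi\rangle=0$, Eqs. (7), (11) and Lemma 1 prove Theorem 1(a).

From now on $H=\sum_{j<L}\varphi_j$, and the turning point is slowly recurrent.

### A. The interior of the curves

Equation (10) and Lemma 3 give
$$
\bar\nu(\varphi)\doteq\varepsilon\,\bar\nu(\mathcal DH)+\mathcal B+O(\varepsilon^2L),
$$
where $\mathcal B$ is the time average of all the end terms $\pm e$.

The function $H$ is a first harmonic in $\psi$ and is affine in $u$. Hence $\mathcal DH$ is a test function of norm $O(L)$, and (11) replaces $\bar\nu(\mathcal DH)$ by $\langle\mathcal DH\rangle$ with error $O(\varepsilon L^2)$.

Since $\partial_\psi(Y-Xu^+)=\varphi$, an integration by parts in $\psi$ yields
$$
\langle\mathcal D\varphi_j\rangle=-\Big\langle\frac{\dot X}{f'}\varphi_{j+1}\Big\rangle-\langle\varphi\varphi_{j+1}\rangle+\big\langle w\,(\partial_u\varphi_j)\circ T\big\rangle .
$$
The last terms sum to $\langle w\,v\circ T\rangle=\langle v(\dot Y-u^+\dot X)\rangle+\langle X_\psi w\rangle$. Adding the second-order term of (7), evaluated by (11), we find
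$$
\bar\nu(\ell)\doteq\varepsilon^2\Lambda+\varepsilon\mathcal B+O(\varepsilon^3L^2). \tag{12}
$$

### B. The ends of the curves

The ends of the initial curve contribute a transient term. Every other end is created by a cut, and we call the number of steps since that cut its *age*.

Put $M=\lfloor N/4\rfloor$, so that $s^M\asymp\varepsilon^{-1/4}$. The density at an end decreases by a factor of at least $s_\varepsilon$ per step, and each end contributes $O(\varepsilon Lh)$. By (8), the ends of age at least $M$ contribute $O(\varepsilon Ls^{-M})$ in total.

Consider a cut at $(0,\psi,u)$ with density $h$. Its two ends follow the same orbit $(r_k,\psi_k)$ of (1). Write $\delta_k=r_k-c_k$. Since $f$ is $s$-Lipschitz,
$$
|\delta_k|+|\psi_k-\psi-\theta_k|\le C\varepsilon s^k. \tag{13}
$$
For $1\le k\le M$, slow recurrence ensures that $r_k$ and $c_k$ have the same sign. At such an age both ends have density $hs^{-k}(1+O(k\varepsilon))$, and they are right ends exactly when $D_{k-1}>0$.

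At age $k\ge0$, the image slopes $u^+$ of the two ends are $u_{k+1}\pm(u+\Delta)/(sD_k)+O(\varepsilon)$. Because $H$ is affine in $u$, the terms with $\pm$ cancel when the two ends are added.

Define
$$
z_k=(c_k,\psi+\theta_k,u_k),\qquad E_k(t)=\int_0^tH(c_k+\xi,\psi+\theta_k,u_k)\,d\xi .
$$
The ages $0,\dots,M-1$ of this cut then contribute $(2h/s)\,\Gamma(\psi)+O(h\varepsilon^2L^2)$, where
$$
\Gamma(\psi)=\sum_{k=0}^{M-1}\frac{E_{k+1}(\delta_{k+1})-E_{k+1}(f'(c_k)\delta_k)}{D_k},\qquad\delta_0=0 . \tag{14}
$$
For the error, note that age $k$ has weight $O(hs^{-k})$, an integration range $O(\varepsilon)$, and an integrand known up to $O(L\varepsilon s^k)$.

The sum (14) telescopes. Indeed $H=\varphi+H\circ T-\varphi_L$, and Lemma 2 bounds the integral of $\varphi_L$. For $k\ge1$ and $|t|<|c_k|$ this gives
$$
E_k(t)=t\varphi(z_k)+\frac{E_{k+1}(f'(c_k)t)}{f'(c_k)}+O(Lt^2+\kappa^L).
$$
Taking $t=\delta_k$, we obtain
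$$
\Gamma=\sum_{k=1}^{M-1}\frac{\delta_k}{D_{k-1}}\varphi(z_k)+\frac{E_M(\delta_M)}{D_{M-1}}+O(L\varepsilon^2s^M). \tag{15}
$$
The recursion $\delta_{k+1}=f'(c_k)\delta_k+\varepsilon X(r_k,\psi_k)$ and (13) give
$$
\delta_k/D_{k-1}=\varepsilon\,\mathrm{Re}(J_ke^{i\psi})+O(k\varepsilon^2),\qquad 1\le k\le M. \tag{16}
$$

Put $q=\mathrm{Re}(Je^{i\psi})$. By (16), replacing $\delta_M$ by $\varepsilon D_{M-1}q$ changes (15) by $O(\varepsilon Ls^{-M})$. If $q=0$, the term with $E_M$ then vanishes. Otherwise it equals $\varepsilon q\sum_{k=M}^{M+L-1}a_k$. Here $a_k$ is the mean of $\varphi$ over the image under $T^{k-M}$ of the horizontal segment from $z_M$ of signed length $\varepsilon D_{M-1}q$.

Let $N_1=N-\lceil\log_s((1+|J|)/d_N)\rceil$, which exceeds $M$ for small $\varepsilon$. There are two ranges of $k$.

* For $M\le k\le N_1$, the image is a straight segment from $z_k$, of $r$-length $\varepsilon s^{k-1}|q|<d_N$. It does not meet $r=0$, so $a_k=\varphi(z_k)+O(\varepsilon s^k)$. These errors sum to $O(1)$.
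* At $k=N_1$ the length is at least $d_N|q|/C$. Lemma 2 gives $|a_{N_1+j}|\le C\min\{1,\kappa^j/(d_N|q|)\}$. Hence $|q|\sum_{k>N_1}|a_k|=O(\log(2/d_N))$.

Since $N-N_1=O(\log(2/d_N))$ and $J-J_k=O(s^{-k})$, we conclude that
$$
\Gamma(\psi)=\varepsilon\sum_{k=1}^N\mathrm{Re}(J_ke^{i\psi})\,\varphi(z_k)+O(\varepsilon R),\qquad
R=\begin{cases}L\varepsilon^{1/4},&J=0,\\ \log(2/d_N),&J\ne0.\end{cases} \tag{17}
$$

### C. The phases of the cuts

Let $\omega=n^{-1}\sum_{t<n}\sum h(0)\,\delta_{G(0)}$, where the inner sum runs over the curves of $\nu_t$ that cross $r=0$, and $\delta_{G(0)}$ is a unit mass. Grouping the ends by their cuts, we have shown that
$$
\mathcal B\doteq\frac2s\int\Gamma\,d\omega+O(L\varepsilon^{5/4}). \tag{18}
$$
The cuts made in the last $M$ steps affect this only by a transient term. We claim that
$$
\int d\omega\doteq\rho(0)+O(\varepsilon^{1/4}),\qquad\int e^{2i\psi}d\omega\doteq O(\varepsilon^{1/4}). \tag{19}
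$$

Take $\eta=\varepsilon^{1/2}$ and $\phi=e^{ik\psi}\mathbf 1_{|r|\le\eta}/(2\eta)$, with $k=0$ or $2$. A curve that traverses the strip $|r|\le\eta$ contributes $h(0)e^{ikG(0)}(1+O(\eta))$ to $\nu_t(\phi)$.

By (13) and slow recurrence, no end of age $1,\dots,M$ lies in the strip. The curves that do end there have total height $O(s^{-M})$, up to transients. Thus $\int e^{ik\psi}d\omega\doteq\bar\nu(\phi)+O(\varepsilon^{1/4})$.

By (11), $\bar\nu(\phi)\doteq\langle\phi\rangle+O(\varepsilon^{1/2}L)$. Finally, $\rho$ is a step function with jumps $O(s^{-j})$ at the points $c_j$ [6]. It therefore varies by $O(s^{-M})$ on the strip, and (19) follows.

The summands of (17) are
$$
\mathrm{Re}(J_ke^{i\psi})\,\varphi(z_k)=-\tfrac12\mathrm{Im}(\bar J_k\zeta_k)-\tfrac12\mathrm{Im}(J_k\zeta_ke^{2i\psi}).
$$
Equations (12) and (17)–(19) now give
$$
\bar\nu(\ell)\doteq\varepsilon^2\,[Q_N+O(R)] .
$$
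If $J=0$, then $J_k=O(s^{-k})$ and $Q_N=Q_\infty+O(\varepsilon)$. Lemma 1 completes the proof of Theorem 1. ∎

## V. Determining the growth of the coefficient

### A. Resonant turning points

Let $s\approx1.77$ be the real root of $s^3=2s+2$, and let $p=1/(1+s)$ be the fixed point of $f$ in $I$. Then $c_3=-p$ and $c_k=p$ for $k\ge4$.

Choose $K=-\Delta p$, so that the force is in resonance with this fixed point. Then $\theta_k=\theta_4$ for $k\ge4$, and $u_k\to-\Delta p$ geometrically. Equation (5) becomes
$$
\lambda=-\frac{\rho(0)}{s\log s}\,\mathrm{Im}\Big(\bar J\,[y(p)+\Delta p\,x(p)]\,e^{i\theta_4}\Big)\,\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2).
$$
For example, take $y=b\neq0$ real and $x=e^{i\alpha}g(r)$, where $g(0)=1$ and $g$ vanishes at $1$, $1-s$ and $\pm p$. Then $J=e^{i\alpha}$, and the coefficient is $\rho(0)\,b\sin(\alpha-\theta_4)/(s\log s)$. Theorem 1(a) is thus sharp, with either sign. A finite Markov partition for the unforced map does not guarantee a quadratic law.

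### B. The turning point as a function of the slope

We turn to Theorem 2. It suffices to let $s$ be uniform in a compact subinterval of $(\sqrt2,2)$. The estimates (20) and (21) are of a classical kind [10,12], and we include their derivation.

Let $\mathcal P_n$ be the partition into maximal intervals, called atoms, on which none of $c_1,\dots,c_{n-1}$ vanishes. From $\partial_sc_{n+1}=f'(c_n)\partial_sc_n-|c_n|$ we see that the quantity $|\partial_sc_n|-1/(s-1)$, once positive, grows by a factor of at least $s$ per step.

This quantity exceeds $1/2$ at an early time. For $s\ge1.6$, we have $|\partial_sc_3|=2s-1$. For $s\le1.6$, we have $|\partial_sc_5|=(s-1)^2(s+1)+s(s-1)(3s+1)>3$. Differentiating the recursions then gives, for $n\ge5$,
$$
|\partial_sc_n|\asymp s^n,\quad|\partial_s^2c_n|\le Cns^n,\quad|\partial_s\theta_n|\le Cs^n,\quad|\partial_su_n|\le C,\quad|\partial_sJ_n|\le Cn. \tag{20}
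$$
In particular, an atom $P\in\mathcal P_n$ has length $O(s^{-n})$, and $s^n$ varies on it by a bounded factor.

The argument for (8) applies to $Z_n'=\sum_{P\in\mathcal P_n}\sup_Ps^{-n}$. An atom with $|c_n(P)|<1/10$ has at most two descendants in $\mathcal P_{n+2}$. Any other atom has at most four, and its weight is $O(|P|)$. Hence $Z_n'$ is bounded.

Let $P_n(s)$ be the atom containing $s$. By (20), each of the events $|c_n|<\eta$ and $|c_n(P_n(s))|<\eta$ has probability at most $C\eta Z_n'$. By Borel–Cantelli, for almost every $s$ and all large $n$,
$$
|c_n|\ge n^{-2},\qquad|c_n(P_n(s))|\ge n^{-2}. \tag{21}
$$
Only countably many slopes have a periodic turning point, so slow recurrence holds almost everywhere.

Put $\xi_k=-\mathrm{Im}(\bar J_k\zeta_k)$. Fix a slope $s_*$ satisfying (21), and let $P=P_n(s_*)$. In the remainder of this subsection, $T$, $\varphi$, $J$ and $\langle\cdot\rangle$ refer to $s_*$, and constants may depend on $s_*$.

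By (20) and (21), the conditional law of $c_n$ on $P$ has a density of $BV$ norm $O(n^2)$. Moreover, $\theta_n$ is a uniformly Lipschitz function of $c_n$ on $P$.

For $s\in P$, compare the true orbit with the $T$-orbit of
$$
z(s)=\big(c_n(s),\ \theta_n(s)-\arg J,\ u_n(s)\big).
$$
During $j\le n/10$ steps, their $r$-coordinates differ by $O(2^j|P|)=O(2^{-2n/5})$. The iterates of the conditional density remain $O(n^2)$. The two itineraries therefore agree except on a set of conditional probability $O(2^{-n/3})$. Off this set, (20) gives
$$
\xi_{n+j}(s)=|J|\,\varphi_j(z(s))+O(2^{-n/3}).
$$
Applying Lemma 2 to $\varphi$ and to $\varphi\varphi_{j-i}$, we obtain, for $\log^2n\le i\le j\le n/10$,
$$
\mathbb E[\xi_{n+j}|P]=O(n^{-5}),\qquad\mathbb E[\xi_{n+i}\xi_{n+j}|P]=|J|^2\langle\varphi\varphi_{j-i}\rangle+O(n^{-5}). \tag{22}
$$

### C. Positivity of $\Sigma$

Fix $s$ with a nonperiodic turning point. The constant $J$ is a power series in $e^{iK}$, with radius of convergence at least $s$ and constant term $x(0)\ne0$. It vanishes for only finitely many $K$ modulo $2\pi$.

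Next, $\langle\varphi\varphi_n\rangle=\mathrm{Re}(e^{inK}\gamma_n)$, where $\gamma_n$ is independent of $K$ and exponentially small by (9). Thus $\sigma^2$ is real-analytic in $K$, with mean $\frac12\langle|\zeta|^2\rangle$.

Suppose this mean were zero. Then $u^+=y/x$ almost surely near $r=0$, so $u$ would be a function of $r$ there. Almost every orbit visits that neighbourhood, and (2) can be inverted along the orbit. So $u$ would almost surely be a function of $r$ everywhere.

But consider $r$ near $p=1/(1+s)$. One possible past uses the right inverse branch $m$ times. Another uses the left branch once and then the right branch $m-1$ times. Both have positive conditional probability (Appendix A). They give $u=-\Delta p+O(s^{-m})$ and $u=\Delta p+O(s^{-m})$ respectively, which is a contradiction for large $m$.

Hence $\sigma$ also vanishes for only finitely many $K$. Since $\rho(0)>0$, Fubini's theorem proves Theorem 2(a).

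### D. The limit theorems

Fix $K$ such that $|J|\sigma>0$ for almost every $s$. We use two standard results on martingale differences $W_j$.

* *Iterated logarithm* [13]. Let $V_j$ be the sum of the conditional variances of $W_1,\dots,W_j$. Suppose that $V_j\to\infty$ and $|W_j|\le K_j\sqrt{V_j/\log\log V_j}$, with $K_j$ predictable and $K_j\to0$, almost surely. Then $\limsup_j\pm\sum_{i\le j}W_i/\sqrt{2V_j\log\log V_j}=1$ almost surely.
* *Central limit theorem* [14, Sec. 3.2]. Consider a martingale difference array adapted to one filtration, with increments tending uniformly to zero. Suppose its summed conditional variances converge in probability to a positive random variable $\tau^2$. Then its sum divided by $\tau$ converges in law to a standard Gaussian.

Let $t_j=\lfloor j^{3/2}\rfloor$ and $n_j=t_j+\lceil\log^2t_j\rceil$, and let $\mathcal F_j$ be generated by $\mathcal P_{t_j}$. Define
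$$
S_j=\sum_{k\le n_j}\xi_k,\qquad M_j=\mathbb E[S_j|\mathcal F_j],\qquad e_j=\mathbb E[S_{j+1}-S_j|\mathcal F_j],\qquad W_j=M_{j+1}-M_j-e_j .
$$
The $W_j$ are martingale differences.

By (20), for $k<t_j$ the function $\xi_k$ oscillates by $O(s^{k-t_j})$ on an atom of $\mathcal F_j$. Hence $M_j=S_j+O(\log^2j)$ uniformly in $s$. It follows that
$$
W_j=S_{j+1}-S_j-e_j+O(\log^2j),\qquad|W_j|\le C\sqrt j .
$$
By (22) and (9), almost surely $\sum|e_j|<\infty$ and
$$
\mathbb E[(S_{j+1}-S_j)^2|\mathcal F_j]=(n_{j+1}-n_j)|J|^2\sigma^2+O(1).
$$
The Cauchy–Schwarz inequality then gives $V_j\sim|J|^2\sigma^2t_j$. A block contains $O(t_j^{1/3})$ terms, so almost surely
$$
\sum_{k\le N}\xi_k=\sum_{t_j\le N}W_j+O(N^{1/3}). \tag{23}
$$

The first martingale result yields
$$
\limsup_{N\to\infty}\ \pm\sum_{k\le N}\xi_k\Big/\sqrt{2N\log\log N}=|J|\sigma .
$$
The remainder in (5) is $O(\log N)$. Also, $N\sim\log(1/\varepsilon)/\log s$ takes every large integer value as $\varepsilon\downarrow0$. This proves (6).

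For the central limit theorem we must allow for the dependence of $N$ on $s$. Let $s_j$ be the left end of $P_{t_j}(s)$. Keep $W_j$ only when $t_j\log s_j\le\log(1/\varepsilon)$, and divide it by $\sqrt{\log(1/\varepsilon)}$.

This rule is predictable. Since $|s_j-s|=O(2^{-t_j/2})$, it differs from the rule $t_j\le N$ for at most one $j$ when $\varepsilon$ is small. The resulting array has increments $O(\log^{-1/6}(1/\varepsilon))$, and its summed conditional variances tend to $|J|^2\sigma^2/\log s$. The second martingale result, with (23) and (5), proves Theorem 2(b). ∎

## VI. Conclusions

The force displaces the $k$th jump of the invariant density, of size $s^{-k}$, by an amount of order $\varepsilon s^k|J|$. Every jump up to the time $N$ therefore makes a comparable contribution to $\lambda$. The effect sits in the first Fourier component of the measure, whereas the numerical test of non-Markov maps in Ref. [1] monitored the zeroth. The force chosen there for the analytical calculation has $J=0$, which removes the effect.

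Formula (5) also addresses the question of the sign. Without feedback on the amplitude ($x=0$), the coefficient is $-\sigma^2/2\le0$. With feedback at the turning point, the sum in (4) typically behaves like a random walk in $N$. For almost every $(s,K)$ there are infinitely many windows $s^{-N-1}<\varepsilon\le s^{-N}$ on which almost every orbit has a positive second exponent. There are also infinitely many on which almost every orbit has a negative one. The correction grows so slowly that it is easily mistaken for a constant over a few decades of $\varepsilon$.

Two limitations remain. We have enclosed all limit points of the finite-time exponent, but have not proved that it converges at fixed $\varepsilon$. The proofs also concern tent maps with a linear phase increment. They make no claim about the quadratic turning point of the Rössler return map.

## Appendix A: Mixing of the unforced system

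Let $\mathcal L$ be the Frobenius–Perron operator of $f$ on $BV(I)$. We use the following classical facts for $\sqrt2<s\le2$ [15]. The density $\rho$ has bounded variation, is supported on the core $[1-s,1]$, and is bounded below there. Moreover,
$$
\Big\|\mathcal L^nh-\rho\int h\Big\|_{BV}\le C\kappa^n\|h\|_{BV}.
$$

Put $\mathcal L_kh=\mathcal L(e^{ik(K+\Delta r)}h)$. This operator does not increase the $L^1$ norm. It satisfies the Lasota–Yorke inequality
$$
\mathrm{var}\,\mathcal L_k^2h\le(2/s^2)\,\mathrm{var}\,h+C_k\|h\|_1 .
$$
Its spectral radius is thus at most one, and its essential spectral radius is less than one. We now exclude eigenvalues of modulus one when $k\ne0$.

Suppose $\mathcal L_kh=e^{i\beta}h$. Then $|h|\le\mathcal L|h|$, and both sides have the same integral. We may therefore write $h=\rho g$, where $|g|=1$ and $g$ has bounded variation on the core. Equality in the triangle inequality forces
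$$
e^{i\beta}g(f(r))=e^{ik(K+\Delta r)}g(r)\qquad\text{almost everywhere on the core.}
$$

The inverse branches are $R_\pm(r)=\pm(1-r)/s$. For $r$ near $p$, the points $R_+^mr$ and $R_+^mR_-r$ lie in the core, because $s^2>2$. Both sequences converge to $p$.

Take typical points $r,\tilde r$ near $p$ and on the same side of it. Along either sequence of branches, their preimages lie on a common side of $p$. Since $g$ has one-sided limits at $p$, the ratio of its values at the two preimages tends to one. Iterating the last identity along the two sequences gives
$$
\frac{g(r)}{g(\tilde r)}=e^{-ik\Delta p(r-\tilde r)}\qquad\text{and}\qquad\frac{g(r)}{g(\tilde r)}=e^{ik\Delta p(r-\tilde r)} .
$$
This is impossible when $k\Delta\ne0$. Hence $\|\mathcal L_k^n\|_{BV}\le C\kappa^n$ for $k=\pm1,\pm2$.

To prove Lemma 2, write $n=m+m'$ with $m=\lfloor n/2\rfloor$. Contraction in $u$ gives
$$
\phi\circ T^{m'}=\sum_k\tilde\phi_k(r)e^{ik\psi}+O(s^{-m'}\|\phi\|),\qquad|\tilde\phi_k|\le\|\phi\| .
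$$
Up to the corresponding error, the integral in the lemma equals $\sum_k\int\tilde\phi_k\,\mathcal L_k^m(he^{ikG})\,dr$. The terms with $k\ne0$ are exponentially small. The term $k=0$ is exponentially close to $\int\tilde\phi_0\rho\,dr\int h\,dr$. By invariance, $\int\tilde\phi_0\rho\,dr=\langle\phi\rangle+O(s^{-m'}\|\phi\|)$. Increasing $\kappa$ completes the proof. ∎

## Appendix B: The effect of one forced step

Extend $G'$ and $h$ as constants slightly beyond the interval, and extend the relevant branches of $f,x,y$ smoothly. In both integrals of Lemma 3, use the image coordinate $\xi=r^+$ as the variable of integration.

Let $r$ and $r_\varepsilon$ be the unforced and forced preimages of the same $\xi$ on the curve. Then $r_\varepsilon=r-\varepsilon X/f'+O(\varepsilon^2)$. Since $G''$ and $(\log h)'$ are $O(\varepsilon)$, the forced image has, at $\xi$:

* phase $G(r)+K+\Delta r+\varepsilon(Y-Xu^+)+O(\varepsilon^2)$;
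* slope $u^++\varepsilon w+O(\varepsilon^2)$;
* signed density $h(r_\varepsilon)/A=(h(r)/f')\,[1-\varepsilon\dot X/f'+O(\varepsilon^2)]$.

Split the oriented range of the forced integral into three parts: the unforced range from $f(r_-)$ to $f(r_+)$, and the two intervals from $f(r_\pm)$ to $f(r_\pm)+\varepsilon X$, taken with signs $\pm$.

On the first part, Taylor expansion of $\phi$ in $(\psi,u)$ at fixed $\xi$ gives the unforced integral plus $\varepsilon\int(\mathcal D\phi)h\,dr$. The other two parts have length $O(\varepsilon)$. On them the phase, slope and relative density differ by $O(\varepsilon)$ from their unforced values at the ends, so they give $e(r_+)-e(r_-)$. All remainders are $O(\varepsilon^2\|\phi\|\sup h)$. ∎
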